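\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\qb}{\bar{\mathfrak{q}}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\ovl}{\overline}
\newcommand{\ext}{{\textstyle\bigwedge}}

\DeclareMathOperator{\Hom}{Hom}
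\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\title[An algebraic proof of Oshima's upper bound]
{An algebraic proof of Oshima's upper bound for the restriction of
$A_{\mathfrak{q}}(\lambda)$ to symmetric subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Y.~Oshima proved that if the restriction of a derived functor module
$A_\q(\lambda)$ to a symmetric subgroup is discretely decomposable, then it
embeds in an explicit direct sum of modules $A_{\q''}(\lambda')$ for that
subgroup. We give a short proof of this theorem without
$\mathcal{D}$-modules. We write $A_\q(\lambda)$ as the lowest Lie algebra
cohomology of $\kk$ with coefficients in $\OO(K)$ tensored with a generalized
Verma module, and show that restricting cochains to $\kk'$ is injective in this
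degree. The bound then comes from the Poincar\'e--Birkhoff--Witt filtration.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns a theorem of Y.~Oshima that bounds the branching laws of
the derived functor modules $A_\q(\lambda)$ for symmetric pairs.

Let $G_0$ be a connected real linear reductive Lie group, $\theta$ a Cartan
involution, and $\sigma$ an involution commuting with $\theta$. The identity
component of $G_0^\sigma$ is denoted by $G'_0$. We write $\g=\kk+\p$ and
$\g'=\kk'+\p'$ for the complexified Cartan decompositions, and $K$, $K'$ for
the complexifications of $G_0^\theta$, $(G'_0)^\theta$. A $\theta$-stable
parabolic subalgebra $\q=\lf+\uu$ of $\g$ and a character $\lambda$ of $\lf$
determine a $(\g,K)$-module $A_\q(\lambda)$.

When $\sigma=\theta$, the branching problem asks for the $K$-types of
$A_\q(\lambda)$. Their multiplicities are at most the weight multiplicities of
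$\C_{\lambda+2\rho(\uu\cap\p)}\otimes S(\uu\cap\p)$; see \cite[\S V.4]{KnVo}.
When $G'_0$ is non-compact, the restriction may have no irreducible submodule
at all. Kobayashi \cite{Ko94}, \cite{Ko98} determined when it is discretely
decomposable, and these cases are listed in \cite{KoOs}. For them, Oshima
\cite[Theorem~6.4]{Os} constructed an embedding of $(\g',K')$-modules
\begin{equation}\label{intro}
A_\q(\lambda)\hookrightarrow\bigoplus_{p=0}^\infty\bigoplus_{\lambda'}
A_{\q''}(\lambda')^{\oplus m(\lambda'\!,\,p)},
\end{equation}
and deduced from it the associated varieties of the constituents. The parabolic
subalgebra $\q''$ and the numbers $m(\lambda',p)$ are recalled in
\eqref{defq} and \eqref{defm}.

The proof in \cite{Os} rests on a localization theorem for cohomological
induction on partial flag varieties, established there by the method of
\cite{HMSW}. It then uses a filtration of $\mathcal{D}$-module direct images,
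base change along two Cartesian squares, and the Borel--Weil theorem. Oshima
later extended the localization theorem \cite{Os13} and computed the branching
laws themselves \cite{Os24}, again with $\mathcal{D}$-modules.

Our purpose is to prove \eqref{intro}, under the same hypotheses and with the
same multiplicities, by elementary Lie algebra cohomology
(Theorem~\ref{main}). Let $M$ be the generalized Verma module that defines
$A_\q(\lambda)$, and put $s=\dim(\uu\cap\kk)$. After conjugating $\q$ so that
$(\q\cap\kk)+\kk'=\kk$, we show that restriction of cochains
\[
A_\q(\lambda)\simeq H^s(\kk;\OO(K)\otimes M)\longrightarrow
H^s(\kk';\OO(K')\otimes M)
\]
is injective. The reason is that $s$ is the lowest possible degree on both
sides, so that the map reduces to restricting functions to a dense subset of
$K$. The target depends only on the $\g'$-module $M$, which has a standard
filtration by induced modules. A Koszul resolution expresses the contribution
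of each step through the $A_{\q''}(\lambda')$.

We use no result of \cite{Os}. Besides textbook material, we quote Hard Duality
and the Duflo--Vergne formula for the Zuckerman functors, and two results that
\cite{Os} also quotes: the unitarizability of $A_\q(\lambda)$ and Kobayashi's
criterion.

Several ideas come from earlier work. The plan of filtering in the directions
normal to $\g'$ and splitting the filtration by unitarity is Oshima's. For
generalized Verma modules such filtrations are used in \cite{Ko12}. The closest
algebraic results are those of Gross--Wallach \cite{GW} and Kitagawa \cite{Ki},
which reduce the branching of derived functor modules to that of generalized
Verma modules when $K'$ is transitive on the relevant flag variety of $K$.
Theorem~\ref{restr} replaces transitivity by the existence of an open orbit. A
related base change map, under the assumption $\g=\g'+\q$, underlies the
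cohomologically induced functionals of Sun \cite{Sun} and Januszewski
\cite{Ja}.

The sections are arranged as follows. Section~\ref{sec:coh} recalls the
Zuckerman functors and their standard complex. Section~\ref{sec:low} computes
them on induced modules in the lowest degree. Section~\ref{sec:res} contains
the two main steps, Theorem~\ref{restr} and Proposition~\ref{stages}. In
Section~\ref{sec:parab} we obtain the required parabolic subalgebras of $\g'$
from a grading, and in Section~\ref{sec:bound} we prove \eqref{intro}.

\section{Zuckerman Functors}\label{sec:coh}

Our conventions are those of \cite{Os}. The group $G_0$ is a closed connected
subgroup of $GL(n,\mathbb{R})$ stable under $\theta(g)={}^tg^{-1}$, and it and
its reductive subgroups are complexified to algebraic subgroups of
$GL(n,\C)$. Representations of algebraic groups are algebraic. We put
$\det V=\ext^{\rm top}V$. For a subalgebra $\h\subset\g$ and an $\h$-module
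$E$, we use the normalized induction
\[
I_\h^\g(E):=U(\g)\otimes_{U(\h)}\bigl(E\otimes\det(\g/\h)\bigr).
\]

For a connected reductive subgroup $C\subset K$, the Zuckerman functor
$\Gamma_{K,C}$ sends a $(\g,C)$-module to its largest $(\g,K)$-submodule. Its
right derived functors are written $\Gamma^j_{K,C}$. If $C$ is trivial we write
$\Gamma_K^j$; these functors are defined on all $\g$-modules.

Let $\q$ be a $\theta$-stable parabolic subalgebra with nilradical $\uu$, and
let the bar denote conjugation with respect to $\g_0$. Then $\lf=\q\cap\qb$ is
a Levi part of $\q$. Let $L$, $Q$, $\ovl{Q}$ be the connected subgroups of $G$
corresponding to $\lf$, $\q$, $\qb$, and put
\[
s:=\dim(\uu\cap\kk)=\dim\kk/(\qb\cap\kk).
\]
A one-dimensional $(\lf,L\cap K)$-module $\C_\lambda$ is viewed as a
$\qb$-module on which $\bar\uu$ acts by zero. Since
$\det(\g/\qb)=\C_{2\rho(\uu)}$, the definition of $A_\q(\lambda)$ in
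\cite{KnVo} and \cite{Os} reads
\[
A_\q(\lambda):=(\Pi_{L\cap K}^K)_s\bigl(I_{\qb}^\g(\C_\lambda)\bigr),
\]
where $(\Pi_{L\cap K}^K)_j$ are the derived Bernstein functors.

\begin{de}
The parameter $\lambda$ is {\it linear} if $\C_\lambda$ comes from an algebraic
character of $L$, hence of $\ovl{Q}$. It is {\it unitary} if it is purely
imaginary on the center of $\lf\cap\g_0$. It is {\it weakly fair} if
${\rm Re}\,\langle\lambda+\rho(\uu),\alpha\rangle\geq0$ for all roots $\alpha$
of $\uu$.
\end{de}

\begin{fact}[\cite{KnVo}]\label{kv}
\leavevmode
\begin{enumerate}
\item[{\rm (1)}] {\rm (Hard Duality, Theorem~3.5.)} The functors
$(\Pi_{L\cap K}^K)_j$ and $\Gamma_{K,L\cap K}^{2s-j}$ on $(\g,L\cap K)$-modules
are isomorphic.
\item[{\rm (2)}] If $\lambda$ is unitary and weakly fair, then $A_\q(\lambda)$
is unitarizable.
\end{enumerate}
\end{fact}

In the rest of this section and in Lemmas~\ref{pbw}--\ref{vanish}, $(\g,K)$ may
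be any pair with $K$ connected and reductive. For a $\g$-module $M$, regard
$\OO(K)\otimes M$ as the space of regular functions $f\colon K\to M$. For
$k_0\in K$, $\xi\in\g$ and $\eta\in\kk$, put
\begin{gather*}
(k_0f)(k)=f(k_0^{-1}k),\qquad (\xi f)(k)=(\Ad(k^{-1})\xi)\,f(k),\\
(\eta*f)(k)=\frac{d}{d\tau}\Big|_{\tau=0}f(k\exp\tau\eta)+\eta\,(f(k)).
\end{gather*}
The action $*$ of $\kk$ commutes with the other two actions. Hence $\g$ and $K$
act on its standard cochain complex
\begin{equation}\label{cpx}
\ext^\bullet\kk^*\otimes\OO(K)\otimes M.
\end{equation}

\begin{fact}[{\cite{DuVe}, \cite[\S1]{MiPa}}]\label{dv}
With these actions, the cohomology $H^j(\kk;\OO(K)\otimes M)$ of \eqref{cpx}
is a $(\g,K)$-module, naturally isomorphic to $\Gamma_K^j(M)$.
\end{fact}

We identify the two from now on. In particular, $\Gamma_K^j$ commutes with
direct limits, and the vector space $\Gamma_K^j(M)$ depends only on the
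$\kk$-module $M$.

The multiplicities in \eqref{intro} involve a group that may be disconnected,
so we need to keep track of one more action. Let $D$ be a closed subgroup of
$K$. Call an algebraic action of $D$ on a $\g$-module $M$ {\it compatible} if
$x(\xi v)=(\Ad(x)\xi)(xv)$ for $x\in D$, $\xi\in\g$, $v\in M$. If $\dot\eta$
denotes the differential of this action at $\eta\in\dd$, then
\[
\omega(\eta):=\dot\eta-\eta
\]
defines an action of $\dd$ on $M$ that commutes with $\g$. For example, if $D$
normalizes $\h$ and acts compatibly on an $\h$-module $Z$, then it acts
compatibly on $U(\g)\otimes_{U(\h)}Z$, and
\begin{equation}\label{omega}
\omega(\eta)(u\otimes z)=-u\eta\otimes z+u\otimes\dot\eta z.
\end{equation}
Thus $\omega=0$ when $\dd\subset\h$ and the two actions of $\dd$ on $Z$ agree.

\begin{lem}\label{action}
A compatible action of $D$ on $M$ induces an algebraic action of $D$ on
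$\Gamma_K^j(M)$ by $(\g,K)$-automorphisms, whose differential is
$\eta\mapsto\Gamma_K^j(\omega(\eta))$. In particular, the induced action is
trivial if $D$ is connected and $\omega=0$.
\end{lem}

\begin{proof}
Let $x\in D$ act on \eqref{cpx} by the coadjoint action on $\kk^*$ and by
$(x*f)(k)=x(f(kx))$. This commutes with the coboundary, with $\g$, and with
$K$. Its differential at $\eta$ is the sum of $\omega(\eta)$ and the Lie
derivative along $\eta$. The latter is homotopic to zero by Cartan's formula.
\end{proof}

Since $D$ acts on the complexes, the long exact sequences attached to
$D$-equivariant short exact sequences are $D$-equivariant.

\section{Induced Modules in the Lowest Degree}\label{sec:low}

The following consequence of the Poincar\'e--Birkhoff--Witt theorem is well
known. We shall use it both for $\kk$ and for $\g'$. Let $U_p(\g)$ be the
standard filtration of $U(\g)$.

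\begin{lem}\label{pbw}
Let $\h$ and $\mf{m}$ be subalgebras of $\g$, and $Z$ an $\h$-module. Filter
$M=U(\g)\otimes_{U(\h)}Z$ by the $\mf{m}$-submodules
$M_p=U(\mf{m})U_p(\g)Z$, with $M_{-1}=0$. There are canonical isomorphisms of
$\mf{m}$-modules
\[
U(\mf{m})\otimes_{U(\mf{m}\cap\h)}\bigl(S^p(\g/(\mf{m}+\h))\otimes Z\bigr)
\xrightarrow{\sim}M_p/M_{p-1}.
\]
\end{lem}

\begin{proof}
Send $u\otimes\xi_1\cdots\xi_p\otimes z$ to the class of
$u\xi_1\cdots\xi_p\otimes z$. Modulo $M_{p-1}$ the $\xi_i$ commute, and a
factor lying in $\mf{m}$ or $\h$ can be absorbed on the left or on the right.
Together with the Leibniz rule for $\mf{m}\cap\h$, this shows that the map is
well defined. It is clearly onto.

Choose a basis $(y_i)$ of $\mf{m}$ modulo $\mf{m}\cap\h$, a basis $(x_i)$ of
$\g$ modulo $\mf{m}+\h$, and a basis $(z_i)$ of $Z$. The ordered monomials
$y^\alpha x^\beta\otimes z_i$ form a basis of $M$, and those with $|\beta|=p$
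come from a basis of the left side. By surjectivity and induction, those with
$|\beta|\leq p$ span $M_p$. Hence the map is injective.
\end{proof}

Recall Poincar\'e duality for a Lie algebra $\mf{a}$ of dimension $d$ and an
$\mf{a}$-module $V$. Contraction gives isomorphisms
\begin{equation}\label{pd}
\ext^{d-j}\mf{a}\otimes(V\otimes\det\mf{a}^*)\simeq\ext^j\mf{a}^*\otimes V,
\end{equation}
which match the boundary and the coboundary of the standard complexes up to
sign.

\begin{lem}\label{lowest}
Let $\rr\subset\kk$ be a subalgebra of codimension $t$, let $Z$ be an
$\rr$-module, and put $N=U(\kk)\otimes_{U(\rr)}Z$. Then $\Gamma_K^j(N)=0$ for
$j<t$. Moreover, the subspace
\[
\bigl(\det(\kk/\rr)^*\otimes\OO(K)\otimes Z\bigr)^{\rr}\subset
\ext^t\kk^*\otimes\OO(K)\otimes N
\]
consists of cocycles and maps isomorphically onto $\Gamma_K^t(N)$.
\end{lem}

\begin{proof}
Put $V=\OO(K)\otimes Z$, with the action $*$ of $\rr$. By the tensor identity,
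the inclusion of $V$ extends to an isomorphism
$U(\kk)\otimes_{U(\rr)}V\simeq\OO(K)\otimes N$. By Shapiro's lemma, the
inclusion of chain complexes
\[
\ext^\bullet\rr\otimes V\to\ext^\bullet\kk\otimes\OO(K)\otimes N
\]
is therefore a quasi-isomorphism. The left side vanishes above degree
$\dim\rr$, and its homology in that degree is the space of cycles
$(\det\rr\otimes V)^\rr$. Now apply \eqref{pd} to $\kk$. The module $\det\kk^*$
is trivial, and contraction carries $\det\rr$ to $\det(\kk/\rr)^*$.
\end{proof}

\begin{lem}\label{filter}
Let $0=M_{-1}\subset M_0\subset\cdots$ be an exhaustive filtration of a
$\g$-module $M$ such that $\Gamma_K^j(M_p/M_{p-1})=0$ for all $p$ and all
$j<t$. Then $\Gamma_K^j(M)=0$ for $j<t$, the $\Gamma_K^t(M_p)$ form an
exhaustive filtration of $\Gamma_K^t(M)$, and there are natural embeddings
\[
\Gamma_K^t(M_p)/\Gamma_K^t(M_{p-1})\hookrightarrow\Gamma_K^t(M_p/M_{p-1}).
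\]
\end{lem}

\begin{proof}
The long exact sequences show that $\Gamma_K^j(M_p)=0$ for $j<t$ and that
$0\to\Gamma_K^t(M_{p-1})\to\Gamma_K^t(M_p)\to\Gamma_K^t(M_p/M_{p-1})$ is exact.
Pass to the direct limit.
\end{proof}

\begin{lem}\label{vanish}
For any subalgebra $\h\subset\g$ and any $\h$-module $E$, we have
$\Gamma_K^j(I_\h^\g(E))=0$ for $j<\dim\kk/(\h\cap\kk)$.
\end{lem}

\begin{proof}
Use Lemma~\ref{pbw} with $\mf{m}=\kk$, then Lemma~\ref{lowest}, and then
Lemma~\ref{filter} for the pair $(\kk,K)$.
\end{proof}

We can now remove the group $L\cap K$ from the definition of $A_\q(\lambda)$.
This matters because $L\cap K$ need not be well placed relative to $K'$. The
spectral sequence in the proof is standard; compare \cite{MiPa2}.

\begin{prop}\label{absolute}
$A_\q(\lambda)\simeq\Gamma_K^s(I_{\qb}^\g(\C_\lambda))$ as $(\g,K)$-modules.
\end{prop}

\begin{proof}
Put $M=I_{\qb}^\g(\C_\lambda)$ and $C=L\cap K$, a connected reductive group. By
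Fact~\ref{kv}~(1), $A_\q(\lambda)\simeq\Gamma^s_{K,C}(M)$.

Since $M$ is a $(\g,C)$-module, we may replace $f\in\OO(C)\otimes M$ by the
function $c\mapsto c(f(c))$. After this substitution the action $*$ is on
$\OO(C)$ alone and the action of $\g$ is on $M$ alone. Hence
\[
\Gamma_C^j(M)\simeq H^j(\mf{c};\OO(C))\otimes M=H^j(\mf{c};\C)\otimes M.
\]
We have $\Gamma_K=\Gamma_{K,C}\circ\Gamma_C$, and $\Gamma_C$ preserves
injectives because it has an exact left adjoint. This gives a spectral sequence
\[
E_2^{i,j}=H^j(\mf{c};\C)\otimes\Gamma^i_{K,C}(M)\ \Longrightarrow\
\Gamma_K^{i+j}(M).
\]
It shows that $\Gamma_K^i(M)\simeq\Gamma_{K,C}^i(M)$ whenever
$\Gamma_{K,C}^\bullet(M)$ vanishes below degree $i$. By Lemma~\ref{vanish} and
induction on $i$, this is the case for all $i\leq s$.
\end{proof}

\section{Restriction of Cochains and Induction in Stages}\label{sec:res}

Let $M$ be a $\g$-module. Restricting forms from $\kk$ to $\kk'$ and functions
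from $K$ to $K'$ maps the complex \eqref{cpx} to the corresponding complex for
$(\g',K')$. The formulas of Section~\ref{sec:coh} show that this map commutes
with $\g'$, with $K'$, and with the action induced by any compatible action of
a subgroup of $K'$ on $M$. We obtain $(\g',K')$-homomorphisms
\[
\res\colon\Gamma_K^j(M)\to\Gamma_{K'}^j(M).
\]
As linear maps they are defined for all $\kk$-modules $M$, and are natural in
$M$.

\begin{de}[\cite{Os}]
The subalgebra $\q$ is {\it $\sigma$-open} if $(\q\cap\kk)+\kk'=\kk$, or
equivalently $(\qb\cap\kk)+\kk'=\kk$.
\end{de}

\begin{thm}\label{restr}
Suppose that $\q$ is $\sigma$-open and $\lambda$ is linear, and put
$M=I_{\qb}^\g(\C_\lambda)$. Then $\res$ gives an injective
$(\g',K')$-homomorphism
\[
A_\q(\lambda)\simeq\Gamma_K^s(M)\longrightarrow
\Gamma_{K'}^s(M)^{\ovl{Q}\cap K'}.
\]
\end{thm}

\begin{proof}
The group $R:=\ovl{Q}\cap K$ is parabolic in $K$, hence connected, and it acts
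compatibly on $M$ with $\omega=0$. By Lemma~\ref{action} it acts trivially on
$\Gamma_K^s(M)$. So the image of $\res$ is fixed by $R\cap K'$.

By Lemma~\ref{pbw}, the $\kk$-module $M$ has an exhaustive filtration whose
quotients have the form $N=U(\kk)\otimes_{U(\rr)}Z$ with $Z$ an $R$-module. Put
$\rr'=\rr\cap\kk'$. Since $\q$ is $\sigma$-open, $\kk'/\rr'\to\kk/\rr$ is an
isomorphism of spaces of dimension $s$, and therefore
\[
N=U(\kk')\otimes_{U(\rr')}Z.
\]
Thus Lemmas~\ref{lowest} and \ref{filter} apply with $t=s$ to both $K$ and
$K'$. A filtered map that is injective on the graded pieces is injective, so it
suffices to treat $\res\colon\Gamma_K^s(N)\to\Gamma_{K'}^s(N)$.

Fix a generator $\phi$ of $\det(\kk/\rr)^*$, and let $\chi$ be the character of
$R$ on this line. By Lemma~\ref{lowest}, a class in $\Gamma_K^s(N)$ is
represented by $\phi\otimes f$, where $f\colon K\to Z$ is regular and
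\begin{equation}\label{equiv}
f(kx)=\chi(x)^{-1}x^{-1}f(k)\qquad(k\in K,\ x\in R).
\end{equation}
Its restriction $\phi|_{\kk'}\otimes f|_{K'}$ lies in the subspace that
Lemma~\ref{lowest} assigns to $K'$, and $\phi|_{\kk'}\neq0$. If the restricted
class is zero, then $f|_{K'}=0$. By \eqref{equiv}, $f$ then vanishes on $K'R$.
This set is open in the connected group $K$, so $f=0$.
\end{proof}

The next proposition compares modules induced from subalgebras with a common
ideal $\n$. Let $C$ be a connected reductive subgroup of $K'$ that normalizes a
subalgebra $\n\subset\g'$ with $\mf{c}\cap\n=0$, and put
\[
t:=\dim\kk'/(\n\cap\kk').
\]
Let $\widehat{C}$ be the set of classes of irreducible $C$-modules. A module
over a closed subgroup $D\subset C$ is regarded as a $(\dd+\n)$-module on which
$\n$ acts by zero.

\begin{prop}\label{stages}
There are $(\g',K')$-modules $\mathcal{A}_F$, indexed by $F\in\widehat{C}$,
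such that
\[
\Gamma_{K'}^{\,t-\dim D}\bigl(I_{\dd+\n}^{\g'}(E)\bigr)^D\simeq
\bigoplus_{F\in\widehat{C}}\mathcal{A}_F\otimes\Hom_D(F,E)
\]
for every closed subgroup $D\subset C$ and every finite-dimensional $D$-module
$E$.
\end{prop}

\begin{proof}
The group $C$ acts compatibly on
$P:=I_\n^{\g'}(\C)=U(\g')\otimes_{U(\n)}\det(\g'/\n)$, and hence on
$\mathcal{A}:=\Gamma_{K'}^t(P)$. Since $C$ is reductive,
\[
\mathcal{A}\simeq\bigoplus_{F\in\widehat{C}}\mathcal{A}_F\otimes F^*,
\qquad \mathcal{A}_F:=(\mathcal{A}\otimes F)^C.
\]
The right side of the proposition is thus $(\mathcal{A}\otimes E)^D$.

Let $\dd$ act on $P$ by $\omega$. By \eqref{omega} and the
Poincar\'e--Birkhoff--Witt theorem, $P$ is a free $U(\dd)$-module. So
$P\otimes E\otimes\det\dd^*$ is free as well, and has no higher
$\dd$-homology. By \eqref{omega} again, its coinvariants are
\[
U(\g')\otimes_{U(\dd+\n)}\bigl(\det(\g'/\n)\otimes E\otimes\det\dd^*\bigr)
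=I_{\dd+\n}^{\g'}(E).
\]
Put $d=\dim D$, and let $X^\bullet=\ext^\bullet\dd^*\otimes P\otimes E$ be the
cochain complex of the $\dd$-module $P\otimes E$. By \eqref{pd} we have a
$D$-equivariant exact sequence of $\g'$-modules
\[
0\to X^0\to X^1\to\cdots\to X^d\to I_{\dd+\n}^{\g'}(E)\to0.
\]
As a $\g'$-module each $X^i$ is a finite sum of copies of $P$, so
$\Gamma_{K'}^j(X^i)=0$ for $j<t$ by Lemma~\ref{vanish}. Breaking the sequence
into short exact sequences, we get $D$-equivariant isomorphisms
\begin{align*}
\Gamma_{K'}^{t-d}\bigl(I_{\dd+\n}^{\g'}(E)\bigr)
&\simeq\Ker\bigl(\Gamma_{K'}^t(X^0)\to\Gamma_{K'}^t(X^1)\bigr)\\
&=\Ker\bigl(\mathcal{A}\otimes E\to\dd^*\otimes\mathcal{A}\otimes E\bigr).
\end{align*}
By Lemma~\ref{action}, the last map is the differential of the action of $D$ on
$\mathcal{A}\otimes E$. Its kernel is therefore $(\mathcal{A}\otimes E)^\dd$.
Taking $D$-invariants finishes the proof.
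\end{proof}

\section{Parabolic Subalgebras of the Subgroup}\label{sec:parab}

A $(\g',K')$-module is {\it discretely decomposable} if it is an increasing
union of a sequence of submodules of finite length. From now on we assume:
\begin{equation}\label{hyp}
\parbox{0.82\textwidth}{$\q$ is $\sigma$-open; $\lambda$ is linear, unitary and
weakly fair; and $A_\q(\lambda)$ is nonzero and discretely decomposable as a
$(\g',K')$-module.}
\end{equation}

\begin{fact}[{\cite[Lemma~1.3, Theorem~4.2]{Ko98}}]\label{kob}
\leavevmode
\begin{enumerate}
\item[{\rm (1)}] A unitarizable, discretely decomposable $(\g',K')$-module is a
direct sum of irreducible modules.
\item[{\rm (2)}] Under \eqref{hyp}, $X+\sigma X$ lies in the nilpotent cone of
$\g'$ for every $X\in\uu\cap\p$.
\end{enumerate}
\end{fact}

The two lemmas of this section correspond to \cite[Theorem~5.4,
Lemma~5.7]{Os}. We use the form
$\langle X,Y\rangle=\tr(XY)+\tr(\sigma X\,\sigma Y)$ on $\g$, which is
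invariant, non-degenerate, and preserved by $\theta$ and $\sigma$. Put
\[
\w:=\q\cap\p',\qquad \q':=N_{\kk'}(\w)+\w,
\]
where $N_{\kk'}(\w)$ is the normalizer of $\w$ in $\kk'$. Since
$\q\cap\kk'$ normalizes $\w$ and contains $[\w,\w]$, the space $\q'$ is a
$\theta$-stable subalgebra containing $\q\cap\g'$.

\begin{lem}\label{parab}
The subalgebra $\q'$ is parabolic in $\g'$.
\end{lem}

\begin{proof}
For $X\in\uu\cap\p$ we have $\langle X,X\rangle=0$, so Fact~\ref{kob}~(2) gives
\[
0=\langle X+\sigma X,X+\sigma X\rangle=2\langle X,\sigma X\rangle.
\]
By polarization, $\sigma(\uu\cap\p)$ is orthogonal to $\uu\cap\p$. Hence
\begin{equation}\label{sigmau}
\sigma(\uu\cap\p)\subset\q\cap\p.
\end{equation}

Choose $a\in\sqrt{-1}\kk_0$ such that $\q$ and $\uu$ are the sums of the
eigenspaces of $\ad a$ with non-negative and positive eigenvalues,
respectively. Every Borel subgroup of $K$ contains a $\sigma$-stable maximal
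torus \cite[Lemma~2.4]{HeWa}. After conjugating $a$ by $Q\cap K$, we may thus
assume that it lies in a $\sigma$-stable Cartan subalgebra of $\kk$. Then $a$
and $\sigma a$ commute.

Let $(x,y)$ be a joint eigenvalue of $(\ad a,\ad\sigma a)$ on $\p$. By
\eqref{sigmau}, $y>0$ implies $x\geq0$, and by symmetry $x>0$ implies $y\geq0$.
So $x+y\geq0$ if and only if $x\geq0$ and $y\geq0$. Consequently the
$\theta$-stable parabolic subalgebra $\q_1$ of $\g'$ defined by
$a+\sigma a\in\kk'$ satisfies
\[
\q_1\cap\p'=\q\cap\sigma\q\cap\p'=\w.
\]
It follows that $\q_1\subset\q'$, so $\q'$ is parabolic.
\end{proof}

The sign condition on $(x,y)$ is a form of the root criterion for discrete
decomposability used in \cite{KoOs}.

Write $\q'=\lf'+\uu'$ with $\lf'=\q'\cap\ovl{\q'}$. We have a decomposition
into commuting ideals
\[
\lf'=\lf'_c\oplus\lf'_n,\qquad \lf'_n=(\lf'\cap\p')+[\lf'\cap\p',\lf'\cap\p'],
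\]
where $\lf'_c$ is the sum of $\mf{z}(\lf')\cap\kk'$ and the simple ideals of
$\lf'$ contained in $\kk'$. Both ideals are stable under the bar. Fix a Borel
subalgebra $\mf{b}$ of $\lf'_c$ and put
\begin{equation}\label{defq}
\q'':=\mf{b}\oplus\lf'_n\oplus\uu',\qquad \n:=\lf'_n\oplus\ovl{\uu'}.
\end{equation}
Then $\q''$ is a $\theta$-stable parabolic subalgebra of $\g'$. Its Levi part
is $\lf''=\h'_c\oplus\lf'_n$, where $\h'_c=\mf{b}\cap\bar{\mf{b}}$ is a Cartan
subalgebra of $\lf'_c$. Also, $\n$ is an ideal of
$\ovl{\q'}=\lf'_c\oplus\n$, and $\ovl{\q''}=\bar{\mf{b}}\oplus\n$.

\begin{lem}\label{ideal}
We have $\qb\cap\g'=(\qb\cap\lf'_c)\oplus\n$. Moreover, $\n$ acts by zero on
$\g/(\qb+\g')$ and on $\C_\lambda$.
\end{lem}

\begin{proof}
We first show, as in \cite{Os}, that $\n\subset\bar\w+[\bar\w,\bar\w]$. The
orthogonal complement of $\q'$ in $\g'$ is $\uu'$. So $\uu'\cap\p'$ is the
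orthogonal complement of $\w$ in $\p'$, and $\uu'\cap\kk'$ is that of
$N_{\kk'}(\w)$ in $\kk'$. An element of $\kk'$ normalizes $\w$ exactly when it
is orthogonal to $[\w,\uu'\cap\p']$. Hence $\uu'\cap\kk'=[\w,\uu'\cap\p']$. As
$\uu'\cap\p'$ and $\lf'\cap\p'$ lie in $\w$, we get
$\lf'_n+\uu'\subset\w+[\w,\w]$, and we conjugate this inclusion.

It follows that $\n\subset\qb\cap\g'\subset\lf'_c\oplus\n$, which gives the
first assertion. For the second, it suffices to consider the action of
$\bar\w$. Since $\kk\subset\qb+\g'$, the involution $\theta$ acts by $-1$ on
$\g/(\qb+\g')$. The action of $\bar\w\subset\p$ on this space anticommutes with
$\theta$, so it is zero. Finally, on $\mf{z}(\lf)\cap\p_0$ a linear $\lambda$
is real and a unitary $\lambda$ is imaginary. Thus $\lambda$ vanishes on
$\mf{z}(\lf)\cap\p$, and hence on $\qb\cap\p\supset\bar\w$.
\end{proof}

\section{Proof of the Upper Bound}\label{sec:bound}

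Let $L'$, $L'_c$, $L'_n$ be the connected subgroups of $G'$ with Lie algebras
$\lf'$, $\lf'_c$, $\lf'_n$. Then $L'=L'_cL'_n$, the two factors commute, and
$L'_c\subset K'$.

Let $\Lambda$ be the set of linear characters $\lambda'$ of $\lf''$ that vanish
on $\lf'_n$ and whose restriction to $\h'_c$ is dominant for $\mf{b}$. For
$\lambda'\in\Lambda$, let $F(\lambda')$ be the irreducible $L'$-module with
highest weight $\lambda'$. These are exactly the irreducible modules of
$L'/L'_n$. Define the $(\ovl{Q}\cap G')$-modules
\[
E_p:=\C_\lambda\otimes\det\bigl(\g/(\qb+\g')\bigr)\otimes
S^p\bigl(\g/(\qb+\g')\bigr)
\]
and the multiplicities
\begin{equation}\label{defm}
m(\lambda',p):=\dim\Hom_{\ovl{Q}\cap L'}\bigl(F(\lambda'),E_p\bigr).
\end{equation}

\begin{thm}[{\cite[Theorem~6.4]{Os}}]\label{main}
Let $(G_0,G'_0)$ be a symmetric pair as above, and let $\q$ be a $\sigma$-open
$\theta$-stable parabolic subalgebra of $\g$. Assume that $\lambda$ is linear,
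unitary and weakly fair, and that $A_\q(\lambda)$ is nonzero and discretely
decomposable as a $(\g',K')$-module. Then there is an injective
$(\g',K')$-homomorphism
\[
A_\q(\lambda)\to\bigoplus_{p=0}^\infty\bigoplus_{\lambda'\in\Lambda}
A_{\q''}(\lambda')^{\oplus m(\lambda'\!,\,p)}.
\]
\end{thm}

\begin{proof}
We apply Proposition~\ref{stages} with $C=L'_c$ and with $\n$ as in
\eqref{defq}, for two choices of $D$.

First take for $D$ the Borel subgroup $\ovl{B}$ of $C$ with Lie algebra
$\bar{\mf{b}}$, and take $E=\C_{\lambda'}$ with $\lambda'\in\Lambda$. Then
$\dd+\n=\ovl{\q''}$ and $t-\dim\ovl{B}=\dim\kk'/(\ovl{\q''}\cap\kk')$. The
group $\ovl{B}$ acts trivially on the cohomology by Lemma~\ref{action}. So by
Proposition~\ref{absolute} for $G'_0$, the left side of
Proposition~\ref{stages} is $A_{\q''}(\lambda')$. On the right side,
$\Hom_{\ovl{B}}(F,\C_{\lambda'})$ is one-dimensional if $F$ has highest weight
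$\lambda'|_{\h'_c}$, and is zero otherwise. Hence
\begin{equation}\label{AF}
\mathcal{A}_{F(\lambda')|_C}\simeq A_{\q''}(\lambda').
\end{equation}

Now take $D=\ovl{Q}\cap L'_c$. By Lemma~\ref{ideal}, $\qb\cap\g'=\dd+\n$ and
$\n$ acts by zero on $E_p$. Since $\q$ is $\sigma$-open,
\[
s=\dim\kk'/(\qb\cap\kk')=t-\dim D.
\]
Lemma~\ref{ideal} also shows that $L'_n$ is contained in $\ovl{Q}$ and acts
trivially on $E_p$. In particular $\ovl{Q}\cap L'=DL'_n$.

Suppose that $F\in\widehat{C}$ and $\Hom_D(F,E_p)\neq0$. The subgroup
$C\cap L'_n$ of $D$ is central in $C$ and acts trivially on $E_p$, so it acts
trivially on $F$ by Schur's lemma. Thus $F$ is a module of
$C/(C\cap L'_n)=L'/L'_n$, that is, $F=F(\lambda')|_C$ for a unique
$\lambda'\in\Lambda$. As $\ovl{Q}\cap L'=DL'_n$, we have
$\dim\Hom_D(F(\lambda'),E_p)=m(\lambda',p)$. Proposition~\ref{stages} and
\eqref{AF} therefore give
\begin{equation}\label{piece}
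\Gamma_{K'}^s\bigl(I_{\dd+\n}^{\g'}(E_p)\bigr)^D\simeq
\bigoplus_{\lambda'\in\Lambda}A_{\q''}(\lambda')^{\oplus m(\lambda'\!,\,p)}.
\end{equation}

It remains to filter $A_\q(\lambda)$. Put $M=I_{\qb}^\g(\C_\lambda)$, and let
$M_p$ be the filtration of Lemma~\ref{pbw} for $\mf{m}=\g'$. It is $D$-stable.
Since
\[
\det(\g/\qb)=\det\bigl(\g/(\qb+\g')\bigr)\otimes\det\bigl(\g'/(\dd+\n)\bigr),
\]
that lemma gives $D$-equivariant isomorphisms
$M_p/M_{p-1}\simeq I_{\dd+\n}^{\g'}(E_p)$. By Lemma~\ref{vanish}, these modules
are killed by $\Gamma_{K'}^j$ for $j<s$. So by Lemma~\ref{filter}, the
$\Gamma_{K'}^s(M_p)$ form an exhaustive filtration of $\Gamma_{K'}^s(M)$.

Theorem~\ref{restr} identifies $A_\q(\lambda)$ with a submodule of
$\Gamma_{K'}^s(M)^D$. Put $A_p=A_\q(\lambda)\cap\Gamma_{K'}^s(M_p)$. Then
$A_{-1}=0$, $A_\q(\lambda)=\bigcup_pA_p$, and Lemma~\ref{filter} gives
embeddings
\begin{equation}\label{graded}
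A_p/A_{p-1}\hookrightarrow\Gamma_{K'}^s\bigl(I_{\dd+\n}^{\g'}(E_p)\bigr)^D.
\end{equation}
By Fact~\ref{kv}~(2) and Fact~\ref{kob}~(1), $A_\q(\lambda)$ is a semisimple
$(\g',K')$-module, so it is isomorphic to $\bigoplus_pA_p/A_{p-1}$. The theorem
follows from \eqref{graded} and \eqref{piece}.
\end{proof}

\begin{rem}
No positivity of $\lambda'$ enters the argument, which is necessary because the
$\lambda'$ that occur need not be weakly fair \cite[Remark~6.5]{Os}.
Unitarizability was used only to split the filtration. Thus \eqref{piece} and
\eqref{graded} hold for every linear $\lambda$ that vanishes on
$\mf{z}(\lf)\cap\p$, provided that $\q$ is $\sigma$-open and satisfies
\eqref{sigmau}.
\end{rem}

\end{document}
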